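# The Capacity of the Grabbag Channel to First Order, With and Without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each use of the grabbag channel adds a ball of one of $K$ colors to a bag of $M$ balls and outputs the color of a ball removed at random. Chen and Sakai showed that both capacities, with and without feedback, have order $(K/M)^{2/3}$ when $K\le M+1$ and $M$ is large. Their upper and lower constants differ by a factor of about $4.4\times10^8$. We prove matching bounds: as $K/M\to0$, with $K$ fixed or growing, the capacities are $(c_K+o(1))(K/M)^{2/3}$ and $(c_K^{\rm fb}+o(1))(K/M)^{2/3}$. The constants are given by a variational formula for a Gaussian channel that integrates its input, and they converge as $K\to\infty$. For two colors, feedback multiplies the leading constant by more than $1.074$. We also remove both hypotheses from the order theorem. For every $M$ and $K$, both capacities lie between $1/25$ and $10$ times $\log(1+(K/(M+1))^{2/3})$, and both equal $\log(K/(M+1))+o(1)$ as $K/M\to\infty$.

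## I. Introduction

A transmitter that writes into a mixed store can change its composition only slowly, and a receiver that samples the store sees this composition through noise. The grabbag channel is a simple model of this situation. The transmitter adds one colored ball to $M$ stored balls. One of the $M+1$ balls is then removed at random and shown to the receiver.

The case $M=1$, $K=2$ is Blackwell's trapdoor channel [2], whose feedback capacity was found by Permuter, Cuff, Van Roy, and Weissman [3]. Naiss and Permuter [4] studied larger stores numerically. The exponent $-2/3$ for large stores goes back to unpublished work of Berger and Zhang, described in [1].

The closest work, and the best result known to us, is that of Chen and Sakai [1]. They prove the order $(K/M)^{2/3}$ for $K\le M+1$ and $M+1\ge2^{22}$. They ask whether the rescaled capacities converge, whether feedback changes the leading constant, and what happens for $K>M+1$. They also describe a power-constrained Gaussian surrogate as a heuristic for the exponent. Table I compares their results with ours.

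**Table I.** Rates in nats per use, with $x=K/(M+1)$.

| Range | Chen and Sakai [1] | This paper |
|---|---|---|
| $x\to0$ | between $2.2\times10^{-8}x^{2/3}$ and $9.77x^{2/3}$ | $(c_K+o(1))x^{2/3}$ and $(c_K^{\rm fb}+o(1))x^{2/3}$ |
| $K=2$, coefficient of $M^{-2/3}$, no feedback | between $0.0253$ and $15.51$ | a limit in $[0.35,\,0.534]$ |
| the same, with feedback | between $0.0253$ and $15.51$ | a limit in $[0.573,\,0.794]$ |
| all $M$ and $K$ | order open | $\log(1+x^{2/3})$ times a factor in $[1/25,\,10]$ |
| $x\to\infty$ | open | $\log x+O(x^{-1/2})$ |

### A. Contributions

Theorem 1 identifies the leading constants of both capacities, uniformly in $K$, as $K/M\to0$. Theorem 2 bounds these constants and separates them for two colors. Theorem 3 gives the order for all parameters and the asymptotics as $K/M\to\infty$. We do not obtain the constants in closed form.

### B. Proof Techniques

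The converse uses the noisy cube roots and the budget argument of [1]. We make the noise large, so that the noisy observation carries almost no information and serves only to limit the loss from exceptional colors. For the other colors, we construct a Gaussian code from the given code and let the receiver use the Gaussian filter. This step follows the relation between information and causal estimation error [8], [9]. The lower bound runs Gaussian codes on the bag.

Both directions rest on Lindeberg's replacement method, which has been used to compare other channels with Gaussian ones [10], [11].

The feedback gain comes from a saturated version of the Schalkwijk–Kailath scheme [12]. We read its rate from the expansion of the encoding map, as in [13], [14].

### C. Organization

Section II states the results. Sections III and IV prove the converse and the lower bounds. Section V bounds the constants. Section VI discusses related channels, and Section VII lists what remains open. The Appendix proves four lemmas.

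## II. Model, Definitions and Main Results

### A. Notation

Logarithms are natural. We write $I(A\wedge B)$ for mutual information, $h$ for differential entropy, $\mathbf e_i$ for a basis vector, and $\mathbf 1$ for the all-ones vector. Powers and inequalities of vectors are coordinatewise. Put
$$N=M+1,\qquad \nu=N/K,\qquad \kappa=K\nu^{2/3}.$$
A superscript $\star$ means that a statement holds both without and with feedback.

### B. The channel

Let $M\ge1$ and $K\ge2$. The state $S_t$ lists the color counts of the $M$ retained balls. With input $X_t$ and output $Y_t$,
$$U_t=S_{t-1}+\mathbf e_{X_t},\qquad \mathbb P\{Y_t=i\mid\text{past},X_t\}=U_{t,i}/N,\qquad S_t=U_t-\mathbf e_{Y_t}.$$
The input $X_t$ is a function of a message $Q$ and, with feedback, of $Y^{t-1}$. As in [1], the capacities $C_{M,K}$ and $C^{\rm fb}_{M,K}$ require vanishing error from the worst initial state, which neither terminal knows.

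We use three known facts. The first is
$$C^\star_{M,K}=\lim_{n\to\infty}\frac1n\sup I(Q\wedge Y^n)\quad\text{with }S_0=M\mathbf e_1,\tag{1}$$
where the supremum is over encoders and laws of $Q$. Without feedback, this is in [1, App. A]. With feedback and a known initial state, it follows from [3, Theorem 3] and [1, App. A]. An unknown state costs no rate, because $\lceil\sqrt n\rceil$ insertions of color 1 lead to $M\mathbf e_1$ with probability at least $1-Me^{-\sqrt n/N}$.

Second, $C^\star_{M,K}$ is nondecreasing in $K$ [1, Proposition 1]. Third, $C^{\rm fb}_{M,K}<9.77(K/N)^{2/3}$ when $K\le N$ [1, Theorem 1].

### C. The Gaussian integrator

Put $\mathcal U_1=[0,\infty)$ and $\mathcal U_d=\{u\in[0,\infty)^d:\sum_iu_i=d\}$ for $d\ge2$.

**Definition 1 (Gaussian codes).** A Gaussian code has $L$ slots of length $\delta>0$ and duration $T=L\delta$. Its input $u_k\in\mathcal U_d$ in slot $k$ is a bounded function of a message $Q$ and, with feedback, of $\eta^{k-1}$. For a noise vector $p\in(0,\infty]^d$, the outputs are
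$$\eta_k=\delta\bar\xi_k+W_k,\qquad \xi_k=\delta\sum_{j\le k}u_j,\qquad \bar\xi_k=\frac{\xi_{k-1}+\xi_k}2,$$
with independent $W_k\sim\mathcal N(0,\delta\operatorname{diag}p)$. Coordinates with $p_i=\infty$ are not observed. The code has *mean input* $\mathbb E\xi_L/T$ and *rate* $I(Q\wedge\eta^L)/T$. Let $J^\star(p,q)$ be the supremum of the rates of codes with mean input $q$.

Thus the receiver samples a white-noise channel whose signal is the integral of the input.

**Definition 2 (The constants).** A *control* is a periodic, piecewise constant map $q:\mathbb R\to\mathcal U_K$ with positive coordinates. Its *path* is the periodic solution of $\dot p=q-p$, namely $p(s)=\int_{-\infty}^se^{s'-s}q(s')\,ds'$. With $\langle\cdot\rangle$ denoting the average over a period, put
$$c_K^\star=\frac1K\sup_q\big\langle J^\star(p(s),q(s))\big\rangle,\qquad c_\infty^\star=J^\star(1,1)\quad(d=1).$$

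### D. Main results

**Theorem 1 (The limit).** As $K/M\to0$, uniformly in $K\ge2$,
$$C^\star_{M,K}=\big(c_K^\star+o(1)\big)\left(\frac KM\right)^{2/3}.$$
Moreover, $1/25\le c_K^\star\le c_\infty^\star$, and $c_K^\star\to c_\infty^\star$ as $K\to\infty$.

**Theorem 2 (Bounds on the constants).** We have $0.42\le c_\infty\le c_\infty^{\rm fb}\le3/2$. For two colors,
$$0.35\le\lim_{M\to\infty}M^{2/3}C_{M,2}\le\left(\frac3{2\pi^2}\right)^{1/3}<0.534,$$
$$0.573<\frac13\left(\frac{16}\pi\right)^{1/3}\le\lim_{M\to\infty}M^{2/3}C^{\rm fb}_{M,2}\le2^{-1/3}<0.794.$$
In particular, $\lim_{M\to\infty}C^{\rm fb}_{M,2}/C_{M,2}\ge(32\pi/81)^{1/3}>1.074$.

**Theorem 3 (The whole range).** For every $M\ge1$ and $K\ge2$, with $x=K/(M+1)$,
$$\tfrac1{25}\log(1+x^{2/3})\le C_{M,K}\le C^{\rm fb}_{M,K}\le10\log(1+x^{2/3}),\tag{2}$$
$$\log x\le C_{M,K}\le C^{\rm fb}_{M,K}\le\log x+2\log(1+x^{-1/2}).\tag{3}$$

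## III. Proof of the Converse

### A. Four ingredients

The following lemmas are proved in the Appendix. The first is a general form of the potential argument of [1].

**Lemma 1 (A noisy copy).** Let $\Theta_0,\dots,\Theta_n$ be bounded random vectors, with $\Theta_0$ constant. Let $(\mathcal H_t)$ be a filtration to which $(Y_t)$ is adapted. Let $Z$ be independent of these, with independent geometric, exponential or Laplace coordinates and joint density $f$. In the geometric case, the $\Theta_t$ are integer vectors and $f$ is a mass function. Suppose that $f(z+a)\ge e^{-\phi(a)}f(z)$ for all $z$ and all possible increments $a=\Theta_t-\Theta_{t-1}$. Then
$$\sum_{t=1}^nI(\Theta_t+Z\wedge Y_t\mid\mathcal H_{t-1})\le\sum_{t=1}^n\mathbb E\,\phi(\Theta_t-\Theta_{t-1}).$$

**Lemma 2 (Gaussian capacities).**

(a) $J^\star$ is nonincreasing in $p$, and $J^\star(\lambda p,q)=\lambda^{-1/3}J^\star(p,q)$ for $\lambda>0$. In particular, it is continuous in $p\in(0,\infty)^d$.

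(b) $J^\star(p,(1-\epsilon)q+\epsilon\mathbf 1)\ge(1-\epsilon)^{2/3}J^\star(p,q)$ for $0<\epsilon<1$.

(c) $J^\star(p,q)\le\frac32\sum_iq_i^{2/3}p_i^{-1/3}$.

(d) For $d=1$, $J^\star(p,q)=c_\infty^\star q^{2/3}p^{-1/3}$.

For the next lemma, consider a block of uses, renumbered $t=1,2,\dots$, that starts from a fixed state $S_0=\nu p$. Put
$$A_t=\nu^{-2/3}\sum_{j\le t}\mathbf e_{X_j},\qquad R_t=S_0-\sum_{j<t}\mathbf e_{Y_j},\qquad\text{so that}\quad U_t=R_t+\nu^{2/3}A_t.$$
Restrict all vectors to a set $\mathcal A$ of at most $d$ colors. Let $\gamma>0$ and $p+\gamma\mathbf 1\le\hat p\le\gamma^{-1}\mathbf 1$. For a *slot* of $m=\delta\kappa$ consecutive uses in the block, define
$$\eta=\nu^{-1/3}\sum_{t\in\text{slot}}\left(\mathbf e_{Y_t}-\frac{R_t}N\right)+\Xi.\tag{4}$$
The dither $\Xi$ is a centered Gaussian vector with covariance $\delta(\operatorname{diag}(\hat p-p)+pp^{\mathsf T}/K)$. It is independent of everything up to the end of the slot. A receiver that knows $S_0$ can compute $\eta$.

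**Lemma 3 (One slot).** Let $\mathcal F$ be generated by the message and by the outputs and dithers before the slot. Let $a$ be $\mathcal F$-measurable, let $\bar A$ be the average of $A_t$ over the slot, and let $\beta=\max_{t\in\text{slot}}\mathbb E\|U_t/\nu-p\|_1$. The expected total variation distance between the law of $\eta$ given $\mathcal F$ and $\mathcal N(\delta a,\delta\operatorname{diag}\hat p)$ is at most
$$C_{d,\gamma}\left(\delta^{1/2}\,\mathbb E\|\bar A-a\|_1+\beta+\delta^{-1/2}\nu^{-1/3}\right).$$

We apply this lemma to two processes whose inputs are generated by the same conditional laws. By a step-by-step coupling, the distance between their joint laws is at most the sum of these bounds over the slots.

**Lemma 4 (Slow motion of the state).** Let $K=Gd$ and $\nu\ge1$. Suppose that a set of $d$ colors receives exactly one insertion in every $G$ consecutive uses. Cut time into deterministic blocks whose lengths are multiples of $G$ and at most $\tau N$, with $\tau\le1$. Let $\Pi_b\in\mathcal U_d$ be $d$ times the empirical distribution of these insertions in block $b$. Let $(\mathcal G_b)$ be a filtration with $\Pi_b$ measurable with respect to $\mathcal G_{b+1}$. Put $q(s)=\mathbb E[\Pi_b\mid\mathcal G_b]$ when $Ns$ lies in block $b$. Then, on these $d$ coordinates,
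$$\limsup_{t\to\infty}\mathbb E\left\|\frac{S_t}\nu-\int_0^{t/N}e^{s-t/N}q(s)\,ds\right\|_1\le C_d\left(\tau^{1/2}+\nu^{-1/2}\right).$$

### B. The upper bounds of Theorem 3

Let $Z$ have independent geometric coordinates on $\{0,1,\dots\}$ with mean $\mu$, and put $V_t=U_t+Z$. The output $Y_t$ depends on $(Q,Y^{t-1},Z)$ only through $U_t$, so
$$I(Q\wedge Y_t\mid Y^{t-1})\le I(V_t\wedge Y_t\mid Y^{t-1})+I(U_t\wedge Y_t\mid V_t,Y^{t-1}).$$
Given $Y^{t-1}$, the vector $V_t$ is a known translate of $\sum_{j\le t}\mathbf e_{X_j}+Z$. By Lemma 1, the first terms sum to at most $n\log(1+1/\mu)$. Since $V_t\ge U_t$, the second term is at most
$$\mathbb E\,D\!\left(\frac{U_t}N\,\middle\|\,\frac{V_t}{\|V_t\|_1}\right)\le\mathbb E\log\frac{\|V_t\|_1}N\le\log(1+x\mu).$$
Taking $\mu=x^{-1/2}$ gives $C^{\rm fb}_{M,K}\le2\log(1+\sqrt x)$, the upper bound in (3).

For $x\ge10^{-3}$, we have $1+\sqrt x\le1+5x^{2/3}\le(1+x^{2/3})^5$, which gives the upper bound in (2). For $x<10^{-3}$, it follows from [1, Theorem 1] and $9.77x^{2/3}\le10\log(1+x^{2/3})$. ∎

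### C. The sharp converse

**Proposition 1.** As $\nu\to\infty$, we have $\nu^{2/3}C^\star_{M,K}\le c_\infty^\star+o(1)$ uniformly in $K$. For fixed $K$, we also have $\nu^{2/3}C^\star_{M,K}\le c_K^\star+o(1)$.

*Proof.* Fix $\epsilon\in(0,1)$ and $\sigma,\omega\ge2$. For the second claim, take $\omega>K$. Put
$$m=\lceil K\nu^{1/2}\rceil,\quad\delta=m/\kappa\asymp\nu^{-1/6},\quad L=\lceil\delta^{-1}\log^2\nu\rceil,\quad T=L\delta,\quad B=\omega T.$$
Take any encoder, and cut the $n$ uses into blocks of $L$ slots of $m$ uses. A block has $T\kappa$ uses, so the rate $\nu^{-2/3}$ corresponds to $KT$ nats per block.

We let $n\to\infty$ before $\nu\to\infty$, and drop terms that are bounded in $n$. The symbols $O$ and $o$ may depend on $\epsilon,\sigma,\omega$. They are uniform in the encoder and the block and, for the first claim, in $K$.

*Step 1: side information.* After each block, reveal its input histogram, and hence the state. This costs at most $\log\binom{T\kappa+K}K=O(K\log\nu)=o(KT)$ nats per block. Let $\mathcal H_t$ be generated by the outputs and the side information up to use $t$. The chain rule gives
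$$I(Q\wedge Y^n)\le\sum_tI(U_t\wedge Y_t\mid\mathcal H_{t-1})+o(1)\,n\nu^{-2/3}.$$

*Step 2: a coarse observation.* Let $g_t^+$ be the increase of the sum of the cube roots of the counts caused by insertion $t$, and $g_t^-$ the decrease caused by removal $t$. The totals of $g_t^+$ and $g_t^-$ differ by at most $N$. For integers $u\ge1$, we have $u(u^{1/3}-(u-1)^{1/3})\le\frac13u^{1/3}+1$. Also $\sum_iU_{t,i}^{1/3}\le K\nu^{1/3}$ by concavity. Hence $\mathbb Eg_t^-\le\frac13\nu^{-2/3}+\nu^{-1}$, and
$$\frac1n\sum_t\mathbb Eg_t^\pm\le\left(\tfrac13+o(1)\right)\nu^{-2/3}.\tag{5}$$
Put $V_t=U_t^{1/3}+\sigma Z$, where the $Z_i$ are independent with density $\frac12e^{-|z|}$. Lemma 1 with $\phi(a)=\|a\|_1/\sigma$, together with (5), gives
$$\sum_tI(V_t\wedge Y_t\mid\mathcal H_{t-1})\le n\nu^{-2/3}/\sigma$$
for large $\nu$.

It remains to bound $I(U_t\wedge Y_t\mid V_t,\mathcal H_{t-1})$. Put $d_{\rm P}(u\|v)=u\log(u/v)-u+v\ge0$. For a positive vector $v$,
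$$N\,D\big(U_t/N\,\big\|\,v/\|v\|_1\big)=\sum_id_{\rm P}(U_{t,i}\|v_i)-d_{\rm P}\big(N\,\big\|\,\|v\|_1\big).$$
Therefore
$$I(U_t\wedge Y_t\mid V_t,\mathcal H_{t-1})\le\frac1N\sum_i\mathbb E\,d_{\rm P}(U_{t,i}\|w_{t,i}^3)\tag{6}$$
for any $w_{t,i}\ge1$ computed from $V_t$, $\mathcal H_{t-1}$ and independent randomness.

*Step 3: exceptional colors.* In a block with initial state $\nu p$, call color $i$ *regular* if $1/\omega\le p_i\le\omega$. Call $(i,t)$ *good* if $i$ is regular and, within the block, it has been inserted at most $B\nu^{2/3}$ times through use $t$ and removed at most $B\nu^{2/3}$ times before use $t$.

For each regular color, Step 4 supplies an estimate $\hat A_{t,i}\in[0,B]$ of $A_{t,i}$, computed from $\mathcal H_{t-1}$ and independent dithers. Start from $(R_{t,i}+\nu^{2/3}\hat A_{t,i})^{1/3}$, or from $1$ if $i$ is not regular. Project this number onto $[V_{t,i}-\sigma^2,V_{t,i}+\sigma^2]$, and raise it to $1$ if it is smaller. The result is $w_{t,i}$.

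Suppose that $(i,t)$ is good and $|Z_i|\le\sigma$. Then the interval contains $U_{t,i}^{1/3}$, so the projection does not increase the loss. Both $U_{t,i}$ and $R_{t,i}+\nu^{2/3}\hat A_{t,i}$ are at least $(1-o(1))\nu p_i$. Since $d_{\rm P}(u\|v)\le(u-v)^2/(2\min\{u,v\})$,
$$\frac1Nd_{\rm P}(U_{t,i}\|w_{t,i}^3)\le(1+o(1))\frac{(A_{t,i}-\hat A_{t,i})^2}{2p_i\kappa}.$$

In every case, $|w_{t,i}-U_{t,i}^{1/3}|\le\sigma^2+\sigma|Z_i|+1$. For $a\ge0$ and $w\ge1$,
$$d_{\rm P}(a^3\|w^3)\le\frac{(a^3-w^3)^2}{w^3}\le\frac{9(a-w)^2\max\{a,w\}^4}{w^3}\le9(1+a)(1+|a-w|)^5.$$
So the loss is always at most an absolute constant times $\sigma^{10}(1+|Z_i|)^5(1+U_{t,i}^{1/3})$.

In each block, at most $3K/\omega$ colors have $p_i>\omega$, or more than $B\nu^{2/3}$ insertions, or more than $B\nu^{2/3}$ removals. By Hölder's inequality, their cube roots $U_{t,i}^{1/3}$ sum to at most $K\nu^{1/3}(3/\omega)^{2/3}$. Every other color that is not good has $U_{t,i}\le2\nu/\omega$ for large $\nu$.

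Since $Z$ is independent of goodness and of $U_t$, Steps 1 and 2 now give
$$\frac{\nu^{2/3}}nI(Q\wedge Y^n)\le\frac1\sigma+C_0\sigma^{10}\big(\omega^{-1/3}+e^{-\sigma/2}\big)+o(1)+\frac{1+o(1)}{KT}\,\overline{\sum_{i\text{ regular}}\ell_i}.\tag{7}$$
Here $C_0$ is absolute, the bar denotes expectation and averaging over blocks, and
$$\ell_i=\frac1\kappa\sum_{t\in\text{block}}\mathbb E\left[\mathbf 1_{\{(i,t)\text{ good}\}}\frac{(A_{t,i}-\hat A_{t,i})^2}{2p_i}\,\middle|\,\mathcal H\text{ at the start of the block}\right].$$

*Step 4: a Gaussian code from a block.* Condition on $\mathcal H$ at the start of a block. Without feedback, the inputs of the block remain independent of its draws.

For the first claim, treat each regular color $i$ separately, with $\mathcal A=\{i\}$ and $d=1$. Cap its insertions at $\lfloor B\nu^{2/3}\rfloor$ by replacing any further ones with another color. The capped and original blocks can be coupled to agree until the cap is exceeded. It therefore suffices to bound $\ell_i$ in the capped block, without the indicator.

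For the second claim, let $\mathcal A$ be the set of all regular colors, and let $d=K$. No cap is needed, since $A_{t,i}\le KT<B$.

In both cases, let $\xi_k\in\mathbb R^d$ be the value of $A_{km}$, and put $\bar\xi_k=(\xi_{k-1}+\xi_k)/2$ with $\xi_{-1}=0$. Put $\hat p=(1+\epsilon)p$ on $\mathcal A$ and $\hat p_i=\infty$ elsewhere. For $1\le k<L$, let $\eta_k$ be the statistic (4) of the uses $km+1,\dots,(k+1)m$. During these uses,
$$|A_{t,i}-\bar\xi_{k,i}|\le\xi_{k+1,i}-\xi_{k-1,i}.\tag{8}$$

Define a Gaussian code with noise $\hat p$ and inputs $(\xi_k-\xi_{k-1})/\delta\in\mathcal U_d$ as follows. Without feedback, it draws $\xi^L$ from its law in the block. With feedback, it draws $\xi_k$ from its conditional law in the block given $(\xi^{k-1},\eta^{k-1})$, choosing versions that respect the input set and the cap. Its message is the randomness used in these draws.

Each color in $\mathcal A$ has count at most $2\omega\nu$, so its expected number of removals is $O(T\nu^{2/3})$. Thus $\beta=O(T\nu^{-1/3})$ in Lemma 3. Apply that lemma with $a=\bar\xi_k$ and $\gamma=\epsilon/(2\omega)$, and use (8). The laws of $(\xi^L,\eta^{L-1})$ in the block and in the Gaussian code are then at total variation distance
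$$O\big(\delta^{1/2}T+LT\nu^{-1/3}+L\delta^{-1/2}\nu^{-1/3}\big)=O(T^2\nu^{-1/12}).\tag{9}$$
This is smaller than every negative power of $T$. In particular, the mean input $q'$ of the Gaussian code is $q+o(1)$, where $q=\mathbb E\xi_L/T$ is computed in the block.

Write $\mathbb E_{\rm G}$ for expectation in the Gaussian code. During the uses $km+1,\dots,(k+1)m$, let $\hat A_t$ be the function $\hat\xi_k=\mathbb E_{\rm G}[\bar\xi_k\mid\eta^{k-1}]$, evaluated at the statistics of the block. Put $\hat\xi_0=0$. By (8), replacing $A_t$ with $\bar\xi_k$ changes $\ell_i$ by $O(\delta T^2)$. By (9),
$$\sum_{i\in\mathcal A}\ell_i\le\frac\delta2\sum_{k=1}^L\sum_{i\in\mathcal A}\frac{\mathbb E_{\rm G}(\bar\xi_{k,i}-\hat\xi_{k,i})^2}{p_i}+o(1).$$

Let $X$ be a centered vector with $\|X\|_2\le r\le1$, let $X'$ be an independent copy, and let $W$ be standard Gaussian. Then
$$\tfrac12\mathbb E\|X\|_2^2-I(X\wedge X+W)=D(P_{X+W}\|P_W)\le\mathbb Ee^{\langle X,X'\rangle}-1\le r^4.$$
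Apply this given $\eta^{k-1}$, with $X_i=(\delta/\hat p_i)^{1/2}(\bar\xi_{k,i}-\hat\xi_{k,i})$ and $r^2=O(\delta T^2)$. The errors sum to $O(\delta T^5)=o(1)$. The chain rule yields
$$\sum_{i\in\mathcal A}\ell_i\le(1+\epsilon)\,T\,J^\star(\hat p,q')+o(1).\tag{10}$$

*Step 5: the first claim.* By (10), Lemma 2(d), and the inequality between arithmetic and geometric means,
$$\ell_i/T\le(1+\epsilon)c_\infty^\star\left(\tfrac23q_ip_i^{-2/3}+\tfrac13p_i^{1/3}\right)+o(1).$$
Concavity gives $\sum_ip_i^{1/3}\le K$. Each insertion of a regular color $i$ up to its cap has $g_t^+\ge\frac13(1-o(1))(\nu p_i)^{-2/3}$. The expected number of these insertions in the block is $Tq_i\nu^{2/3}$. Hence (5) gives
$$\overline{\sum_{i\text{ regular}}q_ip_i^{-2/3}}\le(1+o(1))K.$$
The last term of (7) is therefore at most $(1+\epsilon)c_\infty^\star+o(1)$.

*Step 6: the second claim.* Add an index $b$ for the block. When $Ns$ lies in block $b$, put
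$$q^\circ(s)=(1-\epsilon/\omega)q_b'+(\epsilon/\omega)\mathbf 1.$$
Extend this with period $n/N$. Every realization of $q^\circ$ is a control; let $p^\circ$ be its path.

Apply Lemma 4 with $G=1$ and $\tau=T\nu^{-1/3}$, and recall that $q_b'=q_b+o(1)$. Except for an expected fraction $o(1)$ of the blocks, $p^\circ(s)\le p_b+(2\epsilon/\omega)\mathbf 1$ throughout block $b$. In such a block $p^\circ(s)\le(1+2\epsilon)\hat p_b$, so Lemma 2(a),(b) give
$$J^\star(\hat p_b,q_b')\le(1+2\epsilon)^{1/3}(1-\epsilon)^{-2/3}J^\star(p^\circ(s),q^\circ(s)).$$
In the remaining blocks, $J^\star(\hat p_b,q_b')=O(1)$ by Lemma 2(c). By Definition 2 and (10), the last term of (7) is at most
$$(1+\epsilon)(1+2\epsilon)^{1/3}(1-\epsilon)^{-2/3}c_K^\star+o(1).$$

In both cases, use (1) and let $\nu\to\infty$, then $\omega\to\infty$, then $\sigma\to\infty$, and finally $\epsilon\to0$. ∎

## IV. Proof of the Lower Bounds

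### A. The lower bounds of Theorem 3

Use independent uniform inputs. Which ball is drawn does not depend on the colors, and at least $n-M$ outputs come from distinct inserted balls. Thus $H(Y^n)\ge(n-M)\log K$. Also $H(Y^n\mid X^n)\le n\log N$. This proves $C_{M,K}\ge\log x$.

Next let $x\le1$. Form $r=\lfloor K/2\rfloor$ pairs of colors, and serve them cyclically in runs of $m$ uses. In each run, an independent fair sign selects the color of the pair that is inserted throughout.

Consider a run with sign $s$, and number its first use $1$. Let $y_t=\pm1$ if $Y_t$ is the first or second color of its pair, and $y_t=0$ otherwise. The difference $z$ of the two counts before the run is determined by the earlier signs and outputs. For $1\le t\le rm$,
$$y_t-\frac1N\Big(z-\sum_{j<t}y_j\Big)=sa_t+\Delta_t,\qquad a_t=\frac{\min\{t,m\}}N,$$
where the $\Delta_t$ are martingale differences given $s$.

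The variance of $\Delta_t$ is at most the probability that $Y_t$ belongs to the pair. Put $\rho=1-1/N$. Up to a term from the initial state that vanishes for late runs, this probability is at most
$$\frac{1-\rho^m}{1-\rho^{rm}}\le\frac1r+\frac mN=:v.$$
Put $E=\sum_{t\le rm}a_t^2\ge(r-\frac23)m^3/N^2$. The statistic $F=\sum_ta_t(sa_t+\Delta_t)$ is a function of the outputs and the earlier signs. In the limit of late runs, it satisfies $\mathbb E[sF]=E$ and $\mathbb EF^2\le E^2+Ev$. By the inequalities of Pinsker and Cauchy–Schwarz,
$$I(s\wedge F)\ge\tfrac12\mathbb E\big[\mathbb E[s\mid F]^2\big]\ge\frac E{2(E+v)}.$$
The signs are independent, so the chain rule gives $C_{M,K}\ge E/(2m(E+v))$.

Choose $m=\lceil4x^{-2/3}\rceil\le5x^{-2/3}$. Then $rm/N\le5/2$. Since $K\le2r+1$, we also have $r(r-\frac23)\ge K^2/27$. Hence
$$\frac Ev\ge\frac{r(r-\frac23)m^3}{N^2(1+rm/N)}\ge\frac{64}{27\cdot3.5}>\frac23,\qquad C_{M,K}\ge\frac1{5m}\ge\frac{x^{2/3}}{25}.$$
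This proves (2) for $x\le1$. For $1<x\le2$, monotonicity in $K$ gives $C_{M,K}\ge1/25$, while $\log(1+x^{2/3})<1$. For $x\ge2$, use $\log(1+x^{2/3})\le2\log x$. ∎

### B. Running Gaussian codes on the bag

**Proposition 2.** Fix $d\ge2$. As $\nu\to\infty$, we have $\nu^{2/3}C^\star_{M,K}\ge c_d^\star-o(1)$, uniformly over all multiples $K=Gd$.

*Proof.* Fix a control $q$ in dimension $d$, its path $p$, and $\epsilon>0$. Partition the period into finitely many intervals $I_j$, each with vectors $q_j$ and $\hat p_j$ such that
$$q(s)=q_j,\qquad(1+\epsilon)p(s)\le\hat p_j\le(1+2\epsilon)p(s)\qquad(s\in I_j).$$
For each $j$, fix a Gaussian code with noise $\hat p_j$, mean input $q_j$, slot length $\delta_j$, duration $T_j$, and rate at least $J^\star(\hat p_j,q_j)-\epsilon$. Choose $\gamma>0$ with $2\gamma\le\epsilon p_i(s)$ and $\hat p_{j,i}\le1/\gamma$ for all $i,j,s$.

Split the colors into $G$ groups of size $d$, which insert in turn and carry independent messages. Each group uses only its own outputs, with all other colors merged into one symbol. Its counts and outputs then evolve autonomously. We describe one group.

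Time is cut into consecutive blocks. A block that starts at use $t$, with $t/N\in I_j$ modulo the period, runs code $j$ with a fresh message. Each slot takes $G\lfloor\delta_jd\nu^{2/3}\rfloor=(\delta_j+o(1))\kappa$ uses. With feedback, the Gaussian encoder is fed the statistics (4), formed with $\hat p=\hat p_j$.

When that encoder asks for $u\in\mathcal U_d$, the group always inserts the color furthest behind the proportions $u/d$. The counting errors remain bounded, so $\bar A=\bar\xi_k+O(\nu^{-2/3})$ in slot $k$.

Call a block *proper* if its scaled initial counts are at most $\hat p_j-\gamma\mathbf 1$. With feedback, the encoder knows these counts, and in an improper block it uses the constant input $q_j$ instead. Without feedback, it always runs the code.

In a proper block, Lemma 3 applies with $\beta=O(\nu^{-1/3})$. The joint law of the block's message and statistics therefore converges in total variation to that of the Gaussian code, uniformly in the initial counts. This has two consequences.

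First, in every block the conditional mean of $\Pi_b$ given the past is $q_j+o(1)$. Lemma 4 then shows that the scaled counts follow $p(t/N)$ with expected error $o(1)$ as $t\to\infty$. So the expected fraction of improper blocks is $o(1)$.

Second, mutual information is lower semicontinuous. Given the earlier messages and outputs, which determine the initial counts, a proper block thus conveys at least $T_j(J^\star(\hat p_j,q_j)-\epsilon)-o(1)$ nats. The randomness that generates the dithers can be included in the message, because
$$I(Q,\Xi\wedge Y)\ge I(Q\wedge Y\mid\Xi)\ge I(Q\wedge\eta).$$

Add these bounds over the blocks and over the $G$ independent groups. A block of type $j$ takes $(T_j+o(1))Gd\nu^{2/3}$ uses. By (1) and Lemma 2(a),
$$\nu^{2/3}C^\star_{M,K}\ge\frac1d\left((1+2\epsilon)^{-1/3}\langle J^\star(p,q)\rangle-\epsilon\right)-o(1).$$
Let $\epsilon\to0$ and optimize the control. ∎

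### C. Many colors

**Proposition 3.** $\liminf_{d\to\infty}c_d^\star\ge c_\infty^\star$.

*Proof.* Fix $\theta\in(0,1)$. By Lemma 2(d), there is a one-dimensional code with noise $1$, mean input $\theta$, and rate as close as we wish to $\theta^{2/3}c_\infty^\star$. Let it have $L$ slots.

Form a code with $(k+1)L$ slots. It idles for a uniform number of slots in $\{0,\dots,L-1\}$, runs $k$ independent copies, and idles again. The delay is part of the message. The signal left by earlier copies is determined by their messages and outputs, and can be subtracted. So the rate is multiplied by at least $k/(k+1)$; call the new rate $R$. The expected input in every slot is now at most $\theta$.

Run independent copies of this code on $d-1$ coordinates, and give the unused input to coordinate $d$. If the first $d-1$ inputs sum to more than $d$, use the input $d\,\mathbf e_d$ instead. The inputs are bounded and the length is fixed. By Chebyshev's inequality, this exception ever occurs with probability $O(1/d)$.

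Lower semicontinuity and independence of the messages give the rate $(d-1)(R-o(1))$ at noise $(1,\dots,1,\infty)$. For large $d$, the mean input $q$ is positive and has $q_i<1$ for $i<d$. The constant control $q$ has path $p=q$, so Lemma 2(a) gives
$$d\,c_d^\star\ge J^\star(q,q)\ge(d-1)(R-o(1)).$$
Finally, $R$ can be made arbitrarily close to $c_\infty^\star$. ∎

### D. Proof of Theorem 1

For fixed $K$, Propositions 1 and 2 give $\nu^{2/3}C^\star_{M,K}\to c_K^\star$ and $c_K^\star\le c_\infty^\star$. Theorem 3 gives $c_K^\star\ge1/25$. Proposition 3 then gives $c_K^\star\to c_\infty^\star$.

Suppose that $K$ and $\nu$ both tend to infinity. Use only $d\lfloor K/d\rfloor$ colors and apply Proposition 2. This gives $\liminf\nu^{2/3}C^\star_{M,K}\ge c_d^\star$ for every $d$. With Proposition 1, the limit is $c_\infty^\star$.

Every sequence with $\nu\to\infty$ has a subsequence on which $K$ is constant or tends to infinity. The convergence is therefore uniform. ∎

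## V. Bounds on the Constants

This section proves Theorem 2.

### A. Many colors

Lemma 2(c) gives $c_\infty^{\rm fb}\le3/2$.

For the lower bound, let $X$ be exponential with mean $T=10/3$. Use the input $\min\{X,1/\delta\}/\delta$ in the first slot, and zero until time $T$. The mean input is at most $1$. As $\delta\to0$, the sum of the outputs tends to $TX$ plus independent Gaussian noise of variance $T$. Lower semicontinuity and the entropy power inequality give
$$c_\infty\ge\frac1{2T}\log\left(1+\frac{eT^3}{2\pi}\right)>0.42.$$

### B. Two colors: upper bounds

By Theorem 1, the limits in Theorem 2 equal $2^{2/3}c_2^\star$. Write $u=(1+v,1-v)$ with $|v|\le1$. Since $p_1+p_2=2$, the two outputs are equivalent to independent pure noise together with one scalar output. In this output, the signal has slope $v$ and the noise level is $p_1p_2/2$.

Subtract the mean slope $q_1-1$ and normalize the noise level to $1$. The second moment of the slope, averaged over time, is then at most
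$$P=\frac{2q_1q_2}{p_1p_2}.$$
We show below that the rate is at most $\alpha^\star P^{1/3}$, where $\alpha=(3/(2\pi^2))^{1/3}$ and $\alpha^{\rm fb}=2^{-1/3}$.

This suffices. Along a periodic path, $\langle q_i/p_i\rangle=\langle1+\dot p_i/p_i\rangle=1$, so
$$\langle P^{1/3}\rangle\le2^{1/3}\left\langle\frac{1+q_1/p_1+q_2/p_2}3\right\rangle=2^{1/3}.$$
Hence $2^{2/3}c_2^\star\le\alpha^\star$.

*Without feedback.* We use water-filling [16, Ch. 8]. Give the receiver the continuous-time output. Integration on $L^2[0,T]$ has singular values $1/\lambda_j$, where $\lambda_j=(j-\frac12)\pi/T$. The information is therefore at most $\sum_j\frac12\log(1+s_j/\lambda_j^2)$ for some $s_j\ge0$ with $\sum_js_j\le PT$.

For $\lambda_0>0$, maximizing over $s\ge0$ gives
$$\tfrac12\log(1+s/\lambda^2)\le\frac s{2\lambda_0^2}+\psi(\lambda),$$
where $\psi(\lambda)=\log(\lambda_0/\lambda)-\frac12(1-\lambda^2/\lambda_0^2)$ for $\lambda\le\lambda_0$, and $\psi(\lambda)=0$ otherwise. The function $\psi$ is convex, so the midpoint rule gives $\sum_j\psi(\lambda_j)\le\frac T\pi\int\psi=\frac{2T\lambda_0}{3\pi}$. With $\lambda_0^3=3\pi P/2$, the rate is at most $\lambda_0/\pi=\alpha P^{1/3}$.

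*With feedback.* Let $m_k$ be the mean square error of the best prediction of the average signal in slot $k$ from the earlier outputs. Slot $k$ conveys at most $r_k=\frac12\log(1+\delta m_k)$ nats. A linear update with its output reduces the error to $e^{-2r_k}m_k$.

Let $s_k^2$ be the second moment of the slope in slot $k$. Minkowski's inequality gives $\sqrt{m_1}\le\delta s_1/2$ and
$$\sqrt{m_{k+1}}\le e^{-r_k}\sqrt{m_k}+\delta(s_k+s_{k+1})/2.$$
Summing, we obtain $\sum_k(1-e^{-r_k})\sqrt{m_k}\le T\sqrt P$. Moreover,
$$(1-e^{-r})\sqrt{e^{2r}-1}=2\sinh(r/2)\sqrt{2\sinh r}\ge\sqrt2\,r^{3/2}.$$
Thus $\sum_kr_k^{3/2}\le T\sqrt{P\delta/2}$. Jensen's inequality gives $\sum_kr_k\le T(P/2)^{1/3}$. This constant agrees with the low-power limit of Kim's formula [15].

### C. Two colors: lower bounds

Take the constant control $q=\mathbf 1$. By Lemma 2(a), $2^{2/3}c_2^\star$ is at least the rate of any scalar code with unit noise, slopes in $[-1,1]$, and mean slope zero. Let $x(\cdot)$ denote its signal.

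*Without feedback.* Use $n$ independent fair slopes $\pm1$, each held for time $3/2$. Let $x'$ be an independent copy of $x$. Mutual information is at least the cutoff rate [16, Ch. 5]. As $\delta\to0$, this bound tends to
$$-\log\mathbb E\exp\left(-\tfrac18\int(x-x')^2\right).$$
At the switching times, $(x-x')/3$ is a random walk with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. A step from $i$ to $j$ contributes the factor $z^{i^2+ij+j^2}$, where $z=e^{-9/16}<0.57$.

Put $f(0)=1$, $f(\pm1)=0.3$, and $f(j)=0.01$ otherwise. The weighted transition operator maps $f$ to at most $0.5855$ at $0$, at most $0.171$ at $\pm1$, and at most $0.002$ elsewhere. These values are below $0.586f$. The expectation is therefore at most $100\cdot0.586^n$, and the rate is at least $-\frac23\log0.586>0.35$ in the limit.

*With feedback.* Let $Q$ be uniform on $[-1,1]$, and use slope $Q$ for one unit of time. Ignore the outputs of this period and number the slots from its end, so that $x_0=Q$. Put $b_0=0$ and $\theta=(16/\pi)^{1/3}$, and let $\chi$ be the projection onto $[-1,1]$. The filter $b_k$, the error $z_k$ and the slope $v_k$ are
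$$b_k=b_{k-1}+\theta(\eta_k-\delta b_{k-1}),\qquad z_k=x_k-b_k,\qquad v_k=\chi(\theta z_{k-1}).$$
By symmetry, the mean slope is zero.

For fixed outputs, $Q\mapsto z_L$ is increasing and piecewise linear. Its derivative gains a factor $1+\theta\delta$ in each slot with $|\theta z_{k-1}|<1$. The change-of-variables formula for $h(z_L\mid\eta^L)$ gives
$$I(Q\wedge\eta^L)\ge h(Q)-h(z_L)+\log(1+\theta\delta)\sum_{k=1}^L\mathbb P\{|\theta z_{k-1}|<1\}.\tag{11}$$

The error satisfies
$$z_k=(1-\theta\delta)z_{k-1}+\delta(1-\theta\delta/2)\chi(\theta z_{k-1})-\theta W_k.$$
Since $\chi$ is bounded, $\mathbb Ez_L^2$ is bounded uniformly in $L$ and in $\delta<1/\theta$. Hence $h(z_L)$ is bounded above.

As $\delta\to0$ with $T=L\delta$ fixed, this Euler scheme converges to the diffusion
$$dz=(\chi(\theta z)-\theta z)\,ds-\theta\,dW.$$
Its drift is Lipschitz, its marginal laws have densities, and it is positive recurrent. The stationary density of $w=\theta z$ is proportional to $\exp(-(|w|-1)_+^2/\theta^3)$. It gives $[-1,1]$ the mass $2/(2+\sqrt{\pi\theta^3})=1/3$.

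Divide (11) by the duration $T+1$, let $\delta\to0$, and then let $T\to\infty$. The rate is at least $\theta/3$ in the limit. This completes the proof of Theorem 2. ∎

## VI. Discussion

### A. The Gaussian surrogate

The surrogate in [1] constrains the input power. The true limit keeps the simplex constraint and lets the noise depend on a slowly moving composition. Replacing the simplex constraint by a power constraint gives the upper bounds of Section V-B.

For two colors, the limit is a filtered Gaussian channel with a peak-limited input. Channels of this kind were studied by Ozarow, Wyner, and Ziv [5] and by Shamai and Bar-David [6], who obtained capacity bounds. We know of no closed form for the capacity that arises here.

### B. Comparable numbers of balls and colors

When $K$ is comparable to $M$, each color resembles an infinite-server queue with identical tokens. Rose and Mian [7] bound the capacity of such timing channels. The lower bound $\log x$ in (3) is analogous to their bound in Part I, Theorem 13.

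## VII. Conclusion

Both capacities of the grabbag channel are now characterized to first order when $K/M$ tends to zero or to infinity, and within absolute constant factors everywhere. Feedback changes the leading constant for two colors, while its additive gain vanishes as $K/M\to\infty$.

Three questions remain. First, the constants $c_K^\star$ are given by a variational formula, and we have neither evaluated it nor shown that the constant control $q=\mathbf 1$ is optimal. Second, the strict inequality $c_K<c_K^{\rm fb}$ is proved only for $K=2$. Third, when $K/M$ has a positive finite limit, we obtain only the bounds of Theorem 3.

## Appendix: Proofs of the Lemmas

### A. Proof of Lemma 1

In the geometric case, read $h$ as Shannon entropy. All entropies below are finite, because the $\Theta_t$ are bounded.

Let $f_t$ be the density of $\Theta_{t-1}+Z$ given $\mathcal H_{t-1}$. It is a mixture of translates of $f$, so it satisfies the same inequality as $f$. By Gibbs' inequality,
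$$h(\Theta_t+Z\mid\mathcal H_{t-1})\le-\mathbb E\log f_t(\Theta_t+Z)\le h(\Theta_{t-1}+Z\mid\mathcal H_{t-1})+\mathbb E\phi(\Theta_t-\Theta_{t-1}).$$
Also,
$$I(\Theta_t+Z\wedge Y_t\mid\mathcal H_{t-1})\le h(\Theta_t+Z\mid\mathcal H_{t-1})-h(\Theta_t+Z\mid\mathcal H_t).$$
Sum over $t$, and use $h(\Theta_0+Z)=h(Z)\le h(\Theta_n+Z\mid\mathcal H_n)$. ∎

### B. Proof of Lemma 2

(a) A code designed for more noise can be used with less noise by adding the difference. With feedback, the encoder adds it and includes it in the message, as for the dither in Proposition 2. Multiplying $\delta$ by $\lambda^{1/3}$ and $p$ by $\lambda$ multiplies the outputs by $\lambda^{2/3}$ and the duration by $\lambda^{1/3}$.

(b) Replace $u$ by $(1-\epsilon)u+\epsilon\mathbf 1$. At noise $(1-\epsilon)^2p$, the new outputs are a known invertible affine function of the old ones. Now apply (a).

(c) Discard the unobserved coordinates. Let $Z_i$ be independent exponentials with means $\sigma_i$. Lemma 1 with $\Theta_k=\bar\xi_k$ gives
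$$\sum_kI(\bar\xi_k+Z\wedge\eta_k\mid\eta^{k-1})\le T\sum_iq_i/\sigma_i.$$
Given $\bar\xi_k+Z$, coordinate $i$ of $\bar\xi_k$ can be estimated with mean square error $\sigma_i^2$. The remaining information in slot $k$ is thus at most $\delta\sum_i\sigma_i^2/(2p_i)$. Take $\sigma_i=(p_iq_i)^{1/3}$, or let $\sigma_i\to0$ if $q_i=0$.

(d) Dividing the inputs and outputs by $q>0$ gives $J^\star(p,q)=J^\star(p/q^2,1)$. Apply (a). The case $q=0$ is trivial. ∎

### C. Proof of Lemma 3

Put $\zeta_t=\nu^{-1/3}(\mathbf e_{Y_t}-U_t/N)$ and $\Sigma(p)=\operatorname{diag}p-pp^{\mathsf T}/K$. Then
$$\eta=\delta\bar A+\sum_t\zeta_t+\Xi.$$
The $\zeta_t$ are martingale differences with conditional covariances $(\delta/m)\Sigma(U_t/\nu)$. Since $\|\zeta_t\|_2\le\sqrt2\,\nu^{-1/3}$,
$$\sum_t\mathbb E\|\zeta_t\|_2^3\le2\delta\nu^{-1/3}(\|p\|_1+\beta).$$
We may assume that $\beta\le1$.

Let $\Gamma_t$ be independent with law $\mathcal N(0,(\delta/m)\Sigma(p))$. Then $\sum_t\Gamma_t+\Xi\sim\mathcal N(0,\delta\operatorname{diag}\hat p)$. Since $m=\delta K\nu^{2/3}$, we have $\sum_t\mathbb E\|\Gamma_t\|_2^3\le C\delta\nu^{-1/3}$. Here and below, $C$ depends only on $d$ and $\gamma$.

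Condition on $\mathcal F$, take a measurable $f$ with $|f|\le1$, and put $F(y)=\mathbb Ef(y+\Xi)$. The covariance of $\Xi$ is at least $\delta\gamma$ times the identity. So the derivatives of $F$ of order $j\le3$ are bounded by $C\delta^{-j/2}$.

Replacing $\bar A$ by $a$ changes the expectation of $f$ by at most $C\delta^{1/2}\mathbb E[\|\bar A-a\|_1\mid\mathcal F]$. Next replace the $\zeta_t$ by the $\Gamma_t$, from the last to the first, and apply Taylor's formula at each replacement. The first-order terms have mean zero.

The resulting bound does not depend on $f$, so we may take the supremum over $f$ and then average over $\mathcal F$. The map $\Sigma$ is Lipschitz, with an absolute constant, on $\{p\ge0:\|p\|_1\le K\}$. The second-order terms therefore contribute at most $C\beta$. The remainders contribute at most $C\delta^{-3/2}\cdot\delta\nu^{-1/3}$. ∎

### D. Proof of Lemma 4

Put $\rho=1-1/N$ and $\Delta_t=\mathbf e_{Y_t}-U_t/N$. Then $S_t=\rho(S_{t-1}+\mathbf e_{X_t})-\Delta_t$, so
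$$S_t=\rho^tS_0+\sum_{j\le t}\rho^{t-j+1}\mathbf e_{X_j}-\sum_{j\le t}\rho^{t-j}\Delta_j.$$
Restrict this identity to the $d$ colors. Their expected total count is eventually at most $N/G+2=d\nu+2$. The $\Delta_j$ are orthogonal, with $\mathbb E\|\Delta_j\|_2^2\le\mathbb E\|U_j\|_1/N$. The last sum therefore has second moment $O(\nu)$ for large $t$.

In the middle sum, replacing $\rho^{t-j+1}$ by $e^{-(t-j)/N}$ changes the result by at most $2$ in norm. The new weights vary by a factor $1+O(\tau)$ within a block. After division by $\nu$, this sum is therefore
$$\sum_bw_b\Pi_b+O(\tau+\nu^{-1}),$$
where $b$ ranges over the completed blocks and $w_b$ is the integral of $e^{s-t/N}$ over block $b$.

We have $w_b\le\tau$ and $\sum_bw_b\le1$. The differences $\Pi_b-\mathbb E[\Pi_b\mid\mathcal G_b]$ are bounded and orthogonal, so their weighted sum has second moment $O(\tau)$. ∎
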